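# Non-Associativity in Open-System Quantum Dynamics: Controlled Master Equation, Classification of Stable Products, and a Two-Qubit Ising Case Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic charge spoils the Jacobi identity, and it was recently proposed that a weak deformation of this kind adds a purely dispersive term to the master equation of an open quantum system. We derive the Born–Markov equation for finite-dimensional nonassociative products of any strength, with an explicit error bound. Associators enter with dissipative as well as dispersive coefficients. We then determine which products are stable, meaning that their master equations preserve some bounded state space. Stability confines a nonzero Jacobiator to blocks of dimension six and seven, both derived from the octonions. For products with a positive cyclic trace we give the complete list of stable ones. In particular, no stable weak deformation of an $N$-level system violates the Jacobi identity. The cyclic deformations that survive form a two-parameter family, and apart from rescalings they only add heating. For two Ising-coupled qubits we obtain the stationary state in closed form and, at weak damping, the deformation strength that removes all stationary entanglement.

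## I. Introduction

The operator product has two jobs in the theory of open systems. Its antisymmetric part generates motion and transmits the noise of a reservoir, while its symmetric part is needed for friction. Associativity ties the two together so that probabilities remain positive. One may ask how far this tie can be loosened.

The physical motivation comes from magnetic charge and from flux backgrounds in string theory, where commutators violate the Jacobi identity [1–3]. Schupp and Szabo constructed completely positive dynamics, including a Lindblad equation, by passing from a nonassociative algebra to its larger associative envelope [4]. Yörük, Müstecaplıoğlu and Gedik instead kept the Liouville–von Neumann equation inside the nonassociative algebra and expanded it in the system–bath coupling [5]. They obtained a Gorini–Kossakowski–Lindblad–Sudarshan (GKLS) generator [6] with associator corrections, which they interpreted as purely dispersive. Their simulations of a two-qubit Ising model showed up to 59% suppression of stationary entanglement. That derivation is formal and restricted to weak deformations, and it leaves open which products give consistent dynamics.

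We first derive the master equation without expanding in the associator and bound its error (Theorem 1). Error bounds are well developed in the associative case [7,8]. Ours uses a Wick expansion in the spirit of Davies [7] and does not rely on positivity of the evolution.

Our main result, Theorem 2, classifies the products whose master equations preserve a bounded state space. Earlier characterizations of quantum theory through dynamics generated by observables start from a Jordan algebra or from postulates on the state space [9]. Here the state space is arbitrary, and neither the Jordan identity nor the Jacobi identity is assumed. The proof uses the skew-torsion holonomy theorem [10] and extends an argument of Barberis, Moroianu and Semmelmann [11].

The classification changes the conclusion of Ref. [5]. A dispersive associator term does occur consistently for the octonions. Near ordinary quantum mechanics, however, stability forces the Jacobiator to vanish, and the remaining cyclic deformations act dissipatively.

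Sections II and III define the algebras and their Bloch representation. Section IV states the general results. Sections V and VI treat the Ising model, and Sec. VII concludes. The proofs of the general results are in Appendices A–C. We set $\hbar=1$.

## II. Nonassociative products and the Jacobiator

Let $\mathcal A$ be a finite-dimensional complex vector space with a bilinear product $\star$, a unit $1$, and an antilinear involution satisfying $(a\star b)^\dagger=b^\dagger\star a^\dagger$. The commutator and associator are

$$
[a,b]_\star=a\star b-b\star a,\qquad [a,b,c]=(a\star b)\star c-a\star(b\star c).\tag{1}
$$

The Jacobiator is the cyclic sum of $[a,[b,c]_\star]_\star$. For the momenta of a charged particle it measures the magnetic charge density [1]. A product can be nonassociative even when its Jacobiator vanishes.

To normalize states we assume a linear functional $\operatorname{tr}$, real on Hermitian elements, with $\operatorname{tr}1=1$ and $\operatorname{tr}[a,b]_\star=0$. We call the algebra *cyclic* if also

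$$
\operatorname{tr}[a,b,c]=0,\qquad \operatorname{tr}(a^\dagger\star a)>0\quad(a\neq0).\tag{2}
$$

The first condition is the 3-cyclicity used in Refs. [2,5]. The second holds automatically near the matrix product.

Write $L_ax=a\star x$, $R_ax=x\star a$ and $\operatorname{ad}_a=L_a-R_a$. In a cyclic algebra, $\langle a,b\rangle=\operatorname{tr}(a^\dagger\star b)$ is an inner product with $L_a^\dagger=L_{a^\dagger}$ and $R_a^\dagger=R_{a^\dagger}$. For Hermitian $H$, the map $e^{-it\operatorname{ad}_H}$ is therefore unitary, and $\|R_H\|=\|L_H\|$. Norms of superoperators refer to this inner product.

## III. Bloch representation and qubit embedding

Let $V$ be the real space of traceless Hermitian elements. A normalized state has the form $\rho=1+r$ with $r\in V$. For Hermitian $X,Y$ define

$$
M_XY=X\circ Y=\frac{X\star Y+Y\star X}{2},\qquad A_XY=X\times Y=\frac{[X,Y]_\star}{2i}.\tag{3}
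$$

Then $L_X=M_X+iA_X$ and $R_X=M_X-iA_X$. The Jacobiator vanishes exactly when $\times$ is a Lie bracket.

In a cyclic algebra, an orthonormal basis of $V$ obeys

$$
e_i\star e_j=\delta_{ij}+(d_{ijk}+if_{ijk})e_k,\tag{4}
$$

with $d$ totally symmetric and $f$ totally antisymmetric. Every such pair of tensors defines a cyclic algebra. For two qubits, $\dim V=15$, which gives $680+455=1135$ structure constants.

Whenever $f(X,Y,W)=\langle X\times Y,W\rangle$ is totally antisymmetric, the $A_X$ are antisymmetric and $V$ splits orthogonally:

$$
V=Z\oplus V_1\oplus\cdots\oplus V_m.\tag{5}
$$

Here $Z$ is the common kernel of the $A_X$, and the *blocks* $V_j$ are the remaining irreducible subspaces. For $i\ne j$ we have $V_i\times V_j\subset V_i\cap V_j=0$.

Two families will be important. The first is defined on $N\times N$ matrices, with $\operatorname{tr}=\operatorname{Tr}/N$. For traceless $X,Y$, set

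$$
X\star Y=\operatorname{tr}(XY)+p\left[\frac{XY+YX}{2}-\operatorname{tr}(XY)\right]+\frac q2(XY-YX).\tag{6}
$$

The matrix product is $p=q=1$. The line $p=1$ gives Albert's quasi-associative products [12], with $[a,b,c]=\tfrac14(1-q^2)[b,[a,c]]$.

For the second family, call a block *exceptional* if, in some basis that need not be orthonormal, $f$ is one of

$$
\varphi_6=e^{135}-e^{146}-e^{236}-e^{245},\qquad
\varphi_7=\varphi_6+e^{127}+e^{347}+e^{567},\tag{7}
$$

in dimension six or seven respectively. Here $e^{ijk}=e^i\wedge e^j\wedge e^k$. Taking $\varphi_7$ in an orthonormal basis, with $d=0$, gives the complexified octonions. Exceptional blocks have a nonzero Jacobiator, since no compact simple Lie algebra has dimension six or seven.

## IV. Nonassociative Born–Markov master equation: general structure

### A. Generator and error bound

Couple a cyclic algebra to an ordinary bath through

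$$
H_{\rm tot}=H\otimes1+1\otimes H_B+\sum_\mu S_\mu\otimes B_\mu,\tag{8}
$$

with finitely many Hermitian $S_\mu$ and $B_\mu$. Products are taken factor by factor, and $\dot\rho_{SB}=-i[H_{\rm tot},\rho_{SB}]_\star$. The bath state $\rho_B$ is stationary and Gaussian, bosonic or fermionic, with zero means and correlators $C_{\mu\nu}(u)=\langle B_\mu(u)B_\nu\rangle$. Let $\Phi_t$ be the exact reduced evolution from $\rho\otimes\rho_B$.

Free evolution need not respect $\star$, so we apply the interaction picture to superoperators: $O(t)=e^{it\operatorname{ad}_H}Oe^{-it\operatorname{ad}_H}$. Define

$$
\mathcal L_{\rm R}=-i\operatorname{ad}_H-\sum_{\mu\nu}\int_0^\infty\!du\,\operatorname{ad}_{S_\mu}\left[C_{\mu\nu}(u)L_{S_\nu}(-u)-C_{\mu\nu}(u)^*R_{S_\nu}(-u)\right].\tag{9}
$$

The *local* generator $\mathcal L$ is obtained by replacing the arguments $-u$ by $0$. A rate $\gamma$ and a memory time $t_B$ are defined by

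$$
w(u)=4\sum_{\mu\nu}\|L_{S_\mu}\|\,\|L_{S_\nu}\|\,|C_{\mu\nu}(u)|,\qquad
\gamma=\int_0^\infty\! w\,du,\qquad \gamma t_B=\int_0^\infty\! u\,w\,du.\tag{10}
$$

**Theorem 1.** *If these integrals are finite, then for every cyclic algebra and all $t\ge0$,*

$$
\begin{aligned}
\|\Phi_t-e^{t\mathcal L_{\rm R}}\|&\le\gamma t_B\,(1+2\gamma t)\,e^{\gamma t},\\
\|e^{t\mathcal L_{\rm R}}-e^{t\mathcal L}\|&\le2\|\operatorname{ad}_H\|\,t_B\,\gamma t\,e^{\gamma t}.
\end{aligned}\tag{11}
$$

For coupling strength $\alpha$, the first error is $O(\alpha^2)$ up to times of order $\alpha^{-2}$. The associator need not be small.

Now take the coupling $S\otimes B^\dagger+S^\dagger\otimes B$ of Ref. [5], with $\langle B(u)B\rangle=0$. Let $K_\pm=(\Gamma_\pm+i\varepsilon_\pm)/2$ be the integrals over $u\ge0$ of $\langle B(u)B^\dagger\rangle$ and $\langle B^\dagger(u)B\rangle$. Then

$$
\begin{aligned}
\mathcal L&=-i\operatorname{ad}_H+\mathcal K[S,K_+]+\mathcal K[S^\dagger,K_-],\\
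\mathcal K[S,K]\rho&=-K[S^\dagger,S\star\rho]_\star+K^*[S,\rho\star S^\dagger]_\star .
\end{aligned}\tag{12}
$$

Rebracketing with Eq. (1) gives the identity

$$
\begin{aligned}
\mathcal K[S,K]\rho={}&\frac\Gamma2\Big[(S\star\rho)\star S^\dagger+S\star(\rho\star S^\dagger)-\{S^\dagger\star S,\rho\}_\star\Big]-\frac{i\varepsilon}2[S^\dagger\star S,\rho]_\star\\
&+\frac{i\varepsilon}2\Big([S^\dagger,S,\rho]+[S,\rho,S^\dagger]+[\rho,S^\dagger,S]\Big)\\
&+\frac\Gamma2\Big([S^\dagger,S,\rho]-[\rho,S^\dagger,S]\Big).
\end{aligned}\tag{13}
$$

Reference [5] has the second line with twice this coefficient and lacks the third. There the Jacobiator is split off from the double commutator and the remainder is taken to be of GKLS form, although it still contains associators.

Substituting $S=(X-iY)/2$ and Eq. (3) into Eq. (12) gives the real form

$$
\begin{aligned}
\mathcal K[S,K]&=\frac\Gamma2D_{X,Y}+\frac\varepsilon2\big(A_XM_X+A_YM_Y+[A_X,A_Y]\big),\\
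D_{X,Y}&=A_X^2+A_Y^2+A_YM_X-A_XM_Y,
\end{aligned}\tag{14}
$$

while $-i\operatorname{ad}_H=2A_H$. Equations (12)–(14) make sense without cyclicity, and they preserve trace and Hermiticity.

### B. Classification of stable products

Deforming the product may deform the set of physical states, so we do not prescribe that set.

**Definition.** The algebra is *stable* if there is a compact convex set $\Omega\subset1+V$ with nonempty interior such that $e^{t\mathcal L}\Omega\subset\Omega$ for all $t\ge0$ and all generators (12). Here $H$, $S$, $\Gamma_\pm\ge0$ and $\varepsilon_\pm\in\mathbb R$ are arbitrary.

Ordinary quantum mechanics is stable. In an unstable algebra, switching among the generators takes every open set of initial states to arbitrarily large Bloch vectors. Otherwise the closed convex hull of the reachable set would serve as $\Omega$.

For cyclic algebras, instability cannot be an artifact of the Markov approximation. A vacuum bath with correlator $g^2e^{-(\nu+i\omega)u}$ realizes any $K_+=g^2/(\nu+i\omega)$ with $\Gamma_+>0$. Scaling $g^2,\nu,\omega$ to infinity together fixes $K_+$ and $\gamma$ and sends $t_B\to0$. By Theorem 1, a closed set preserved by all the exact evolutions is preserved by these generators, and hence by their limits and sums.

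**Theorem 2.**

*(i) If $\mathcal A$ is stable, whether cyclic or not, then $f$ is totally antisymmetric for some inner product on $V$. Every block is a compact simple Lie algebra or is exceptional.*

*(ii) A cyclic algebra is stable if and only if $X\times(X\circ X)=0$ for all $X\in V$ and every block, with the restricted tensors $f$ and $d$, is isomorphic to one of the following.*

| Type | Block | Symmetric tensor | Jacobiator |
|---|---|---|---|
| (a) | Eq. (6), with $N\ge3$ and $0<p\le q$ | $p$ times the usual one | zero |
| (b) | any compact simple Lie algebra | $d=0$ | zero |
| (c) | exceptional | $d=0$ | nonzero |

A *weak deformation* means a product on $N\times N$ matrices, with the usual unit, adjoint and trace, lying in a sufficiently small neighborhood of the matrix product. The neighborhood depends only on $N$.

**Corollary 3.** *A stable weak deformation has zero Jacobiator. For $N\ge3$, a cyclic weak deformation is stable if and only if it is isomorphic to Eq. (6) with $0<p\le q$.*

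*For that product, a traceless $S$ and $K_-=0$, the matrix $\varrho=(1+pr)/N$ obeys the ordinary GKLS equation*

$$
\begin{aligned}
\dot\varrho=-iq[H,\varrho]&+\frac{q(q+p)}2\Big(\Gamma_+\mathcal D[S]\varrho-\frac{i\varepsilon_+}2[S^\dagger S,\varrho]\Big)\\
&+\frac{q(q-p)}2\Big(\Gamma_+\mathcal D[S^\dagger]\varrho+\frac{i\varepsilon_+}2[SS^\dagger,\varrho]\Big),
\end{aligned}\tag{15}
$$

*where $\mathcal D[S]\varrho=S\varrho S^\dagger-\frac12\{S^\dagger S,\varrho\}$. Within this stable family, matrix positivity of $\rho$ itself is preserved exactly when $p=1$. For $p=1$ and a bosonic Gaussian bath, $\Phi_t$ is completely positive at every coupling strength.*

The second line of Eq. (15) is an absorption channel that stays open at zero temperature. At finite temperature one adds the same terms with $S\leftrightarrow S^\dagger$ and $K_+\to K_-$.

## V. Two-qubit transverse-field Ising model and nonassociative heating

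Following Ref. [5], consider

$$
H=-J\sigma_z^{(1)}\sigma_z^{(2)}-\frac h2\big(\sigma_x^{(1)}+\sigma_x^{(2)}\big),\qquad J>0,\tag{16}
$$

with each $\sigma_-^{(a)}$ coupled to its own zero-temperature bath.

The Ising-aligned twist of Ref. [5] gives $\sigma_x,\sigma_y,\sigma_z$ a Jacobiator proportional to $\sigma_z$. By Corollary 3, every weak deformation with this property is unstable.

Weak cyclic deformations of the separate qubits also fail. In three dimensions $f=q_a\epsilon$, and Theorem 2 forces $d=0$ on each qubit, because $d$ must be rotation invariant (Appendix B 3). In the tensor product, take $X=\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y+1\otimes\sigma_x$. Then

$$
\begin{aligned}
X\circ X&=3+2\,\sigma_x\otimes1-2q_1q_2\,\sigma_z\otimes\sigma_z,\\
X\times(X\circ X)&=-2q_1(1-q_2^2)\,\sigma_z\otimes\sigma_y .
\end{aligned}\tag{17}
$$

Stability requires $q_2^2=1$, and by symmetry $q_1^2=1$. Both factors are then associative.

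A nontrivial stable cyclic weak deformation must therefore act on the pair as a whole, through Eq. (6) with $N=4$. Absorb $q$ into $J$ and $h$, and put $\Gamma=q^2\Gamma_+$. The Lamb shifts in Eq. (15) combine into the ordinary field $(q^2\varepsilon_+/4)\sum_a\sigma_z^{(a)}$, which we take to be compensated. Only the ratio $c=p/q\in(0,1]$ remains:

$$
\dot\varrho=-i[H,\varrho]+\Gamma\sum_{a=1}^2\Big(\frac{1+c}2\mathcal D[\sigma_-^{(a)}]+\frac{1-c}2\mathcal D[\sigma_+^{(a)}]\Big)\varrho .\tag{18}
$$

This is the associative model with thermal occupation $(1-c)/2c$. Huelga and Plenio solved it at $c=1$ and studied finite temperatures numerically [13].

## VI. Results

### A. Relaxation and stationary state

Use units with $\Gamma=1$. For exchange-symmetric states, let $x,y,z$ be the one-qubit Pauli expectations in $\varrho$, and let $T_{ij}=\langle\sigma_i^{(1)}\sigma_j^{(2)}\rangle$. Equation (18) becomes

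$$
\begin{aligned}
\dot x&=2JT_{yz}-\tfrac12x, &\dot T_{xx}&=-T_{xx},\\
\dot y&=hz-2JT_{xz}-\tfrac12y, &\dot T_{yy}&=2hT_{yz}-T_{yy},\\
\dot z&=-hy-z-c, &\dot T_{zz}&=-2hT_{yz}-2T_{zz}-2cz,\\
\dot T_{xy}&=hT_{xz}-T_{xy}, &\dot T_{xz}&=2Jy-hT_{xy}-\tfrac32T_{xz}-cx,\\
&&\dot T_{yz}&=h(T_{zz}-T_{yy})-2Jx-\tfrac32T_{yz}-cy .
\end{aligned}\tag{19}
$$

Every solution, symmetric or not, approaches the same stationary state. To see this, consider half the sum of the squared Pauli coefficients of the difference of two solutions. The Hamiltonian conserves it. The dissipator contributes a direct sum of quadratic forms of the types

$$
-T^2,\qquad -\tfrac12x^2-\tfrac32T^2-cxT,\qquad -z_1^2-z_2^2-2T^2-cT(z_1+z_2),
$$

all negative definite for $0<c\le1$.

Define

$$
b=8J^2+3h^2+\tfrac32,\quad \Delta=(h^2+\tfrac32)b-8J^2c^2,\quad E=\Delta+8J^2(b+3c^2),\quad Q=E+2h^2\Delta .
$$

Substitution into Eq. (19) verifies that the stationary state has

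$$
z=-\frac{cE}Q,\qquad y=-\frac{2hc\Delta}Q,\qquad T_{xz}=-\frac{4Jhc(b+3c^2)}Q,\qquad T_{yz}=\frac{hc^2(b+3)}Q,\tag{20}
$$

together with $x=4JT_{yz}$, $T_{xx}=0$, $T_{yy}=2hT_{yz}$, $T_{xy}=hT_{xz}$ and $T_{zz}=-hT_{yz}-cz$.

### B. Correlations and entanglement suppression

Take the weak-damping limit $J/\Gamma\to\infty$ at fixed $s=h^2/(2J\Gamma)$. The only surviving expectations are

$$
z=-\frac c{1+s^2},\qquad T_{xy}=sz,\qquad T_{zz}=-cz .
$$

The only coherence is between $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, so the concurrence [14] of $\varrho$ is

$$
C=\max\Big\{0,\;|T_{xy}|-\frac{1-T_{zz}}2\Big\}=\max\Big\{0,\;\frac{c^2+2cs}{2(1+s^2)}-\frac12\Big\}.\tag{21}
$$

The maximum of $(c^2+2cs)/(1+s^2)$ is the larger eigenvalue of $\left(\begin{smallmatrix}c^2&c\\c&0\end{smallmatrix}\right)$. Optimizing the transverse field therefore gives

$$
C_{\rm opt}=\max\Big\{0,\;\frac{c^2+c\sqrt{c^2+4}-2}4\Big\}.\tag{22}
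$$

At $c=1$ this is the known associative value $(\sqrt5-1)/4$ [15]. In this limit, stationary entanglement is absent for every $s$ exactly when $p/q\le1/\sqrt2$. Since Eq. (15) is exact in $p$ and $q$, this threshold involves no expansion in the deformation.

### C. Comparison with the feedback equation

The equation simulated in Ref. [5] is Eq. (18) at $c=1$, with the added term

$$
\mathcal N[\varrho]=-\lambda\sum_a\operatorname{Tr}\big(\varrho\,\sigma_z^{(a)}\big)\sigma_z^{(a)}
=\frac\lambda2\Bigg(\sum_{P\in\{\sigma_x,\sigma_y\}^{\otimes2}}P\varrho P-\sum_{P\in\{1,\sigma_z\}^{\otimes2}}P\varrho P\Bigg).\tag{23}
$$

Both expressions multiply $\sigma_z^{(a)}$ by $-4\lambda$ and annihilate every other Pauli string. The term is thus linear in $\varrho$ and dissipative: it changes the damping rate of $z$ from $\Gamma$ to $\Gamma+4\lambda$.

The resulting semigroup is not completely positive for any $\lambda\neq0$. Its Kossakowski matrix has diagonal entries $-\lambda/2$ at $\sigma_z\otimes\sigma_z$ and $+\lambda/2$ at $\sigma_x\otimes\sigma_x$, since the local dissipators contribute to neither. Complete positivity requires both to be nonnegative [6].

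The stationary state can still be found exactly for $\lambda\ge0$. Let $\varrho_0$ be the state (20) at $c=1$, with polarization $z_0$. The undeformed generator sends $1/4$ to $-\frac14\sum_a\sigma_z^{(a)}$. The full generator therefore sends $\theta\varrho_0+(1-\theta)/4$ to $-[(1-\theta)/4+\lambda\theta z_0]\sum_a\sigma_z^{(a)}$, which gives

$$
\varrho_\lambda=\theta\varrho_0+\frac{1-\theta}4,\qquad
\theta=\frac1{1-4\lambda z_0},\qquad
z_0=-\frac{1+2h^2+16J^2}{(1+2h^2)^2+16J^2}.\tag{24}
$$

Uniqueness follows as in Sec. VI A. The reported suppression is therefore an admixture of white noise.

In our units, the largest deformation in Ref. [5] has $J=20$, $h=5$ and $\lambda=0.1$. Equations (20) and (24) give $\theta\simeq0.7772$ and a fall in purity from $0.7415$ to $0.5469$, matching the reported $0.742$ and $0.547$. The weak-damping concurrence is

$$
C=\max\Big\{0,\;\frac{2s-s^2-4\lambda}{2(1+s^2+4\lambda)}\Big\}.\tag{25}
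$$

At their $s=0.625$ this gives a suppression of 58.5%, close to the reported 59%. It vanishes for all $s$ once $\lambda\ge\Gamma/4$.

### D. Discussion: interpretation and physical implications

The dispersive mechanism proposed in Ref. [5] is realized by the octonions. Take orthonormal $X,Y$, and set $W=X\times Y$ and $S=(X-iY)/2$. The elements $1,X,Y,W$ span an ordinary damped qubit, with Lamb precession $(\varepsilon/2)A_W$. On the other four directions, Eq. (7) gives $A_X^2=A_Y^2=-1$ and $A_XA_Y=-A_YA_X=-A_W$. There Eq. (14) reduces to

$$
\mathcal K=-\Gamma-\varepsilon A_W .\tag{26}
$$

The associators thus supply the pure rotation $-\frac32\varepsilon A_W$, and the seven-dimensional unit ball is preserved (Appendix B 4). By Corollary 3, such a Jacobiator cannot be switched on gradually from ordinary quantum mechanics while keeping stability.

These results have three limits of scope. First, stability concerns all Hamiltonians and couplings, so an unstable product may still describe a restricted experiment or a finite time interval. Second, Theorem 2 uses finite dimension and dynamics within $\mathcal A$. It does not constrain the infinite-dimensional monopole algebra or the enlarged theory of Ref. [4]. Third, its sufficiency statement concerns the local Markov equation. We have proved consistency at finite coupling only for $p=1$, $q\ge1$ and bosonic baths.

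## VII. Conclusions

We have obtained a Born–Markov equation with a controlled error for every finite-dimensional cyclic algebra, and classified those for which it preserves a bounded state space. Even without cyclicity, stability allows the Jacobi identity to fail only in blocks of dimension six and seven.

For two qubits, the 1135 cyclic structure constants reduce near the matrix product to two parameters, up to isomorphism. Their ratio sets a residual temperature of the bath and fixes the entanglement threshold in Eq. (22). Whether the exceptional algebras remain stable beyond the Markov limit is open.

## Appendix A: Derivation of the master equation

### 1. Interaction picture and Wick expansion

In the interaction picture, the coupling acts as

$$
-i\sum_\mu\Big[L_{S_\mu}(t)\otimes\big(B_\mu(t)\,\cdot\,\big)-R_{S_\mu}(t)\otimes\big(\,\cdot\,B_\mu(t)\big)\Big].
$$

Let $C_0=\max_\mu C_{\mu\mu}(0)$. Consider a word with $k$ fields to the left of $\rho_B$ and $n-k$ to the right. By the Cauchy–Schwarz inequality and Wick's theorem, its trace norm is at most

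$$
C_0^{n/2}\sqrt{(2k-1)!!\,(2n-2k-1)!!}\le(2C_0)^{n/2}\sqrt{n!}.
$$

The time integrals supply $t^n/n!$, so the Dyson series defining $\Phi_t$ converges for all $t$.

Trace out the bath and label each contracted pair by its later time $t_k$ and its duration $u_k$. This gives

$$
e^{it\operatorname{ad}_H}\Phi_t=\sum_{m\ge0}\frac1{m!}\int_{[0,t]^m}\!d^mt\int_{[0,\infty)^m}\!d^mu\;F_m .\tag{A1}
$$

Here $F_m$ is the time-ordered product of the $2m$ system superoperators, weighted by the contractions and summed over indices and sides. We set $F_m=0$ if some $u_k>t_k$. Each pair has four choices of sides and free evolution is unitary, so $\|F_m\|\le\prod_kw(u_k)$.

Suppose the intervals $[t_k-u_k,t_k]$ are disjoint and lie in $[0,t]$. The contractions then do not cross, so there are no fermionic signs. In this case $F_m$ is the product, ordered by the $t_k$, of the operators

$$
-\sum_{\mu\nu}\operatorname{ad}_{S_\mu}(t_k)\Big[C_{\mu\nu}(u_k)L_{S_\nu}(t_k-u_k)-C_{\mu\nu}(u_k)^*R_{S_\nu}(t_k-u_k)\Big].\tag{A2}
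$$

### 2. Markov limit

The Dyson series of $e^{it\operatorname{ad}_H}e^{t\mathcal L_{\rm R}}$ is Eq. (A1) with this ordered product used for *all* configurations. Its integrand obeys the same norm bound. The two series can differ only in two situations.

If an interval extends below zero, the integrands differ by at most $\prod_kw(u_k)$. For one specified interval, the weight of this event is

$$
\int_0^tdt_1\int_{t_1}^\infty w(u)\,du\le\gamma t_B .
$$

If two intervals overlap, the integrands differ by at most $2\prod_kw(u_k)$. For a specified pair, overlap means $-u_1\le t_2-t_1\le u_2$, which has weight at most

$$
t\iint(u_1+u_2)\,w(u_1)w(u_2)\,du_1du_2=2t\gamma^2t_B .
$$

Every other interval contributes at most $\gamma t$. The total difference is therefore at most

$$
\sum_m\frac1{m!}\Big[m\,\gamma t_B(\gamma t)^{m-1}+4\binom m2t\gamma^2t_B(\gamma t)^{m-2}\Big]=\gamma t_B(1+2\gamma t)e^{\gamma t}.
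$$

Finally, $\|O(-u)-O\|\le2u\|\operatorname{ad}_H\|\|O\|$ gives $\|\mathcal L_{\rm R}-\mathcal L\|\le2\|\operatorname{ad}_H\|\gamma t_B$. Both semigroups have norm at most $e^{\gamma t}$, so Duhamel's formula yields the second bound of Theorem 1. ∎

## Appendix B: Stability of the generalized master equation

### 1. Invariance criterion

We use Nagumo's criterion [16]. A compact convex set $\Omega$ is invariant under $e^{t\mathcal L}$, $t\ge0$, if and only if $\langle a,\mathcal L\rho\rangle\le0$ whenever $a\in V$ and $\rho$ maximizes $\langle a,\cdot\rangle$ on $\Omega$. In particular, the generators preserving $\Omega$ form a convex cone.

By Eq. (14), stability is equivalent to invariance under

$$
e^{tA_X}\ \text{ and }\ e^{tA_XM_X}\quad(t\in\mathbb R),\qquad e^{tD_{X,Y}}\quad(t\ge0),\tag{B1}
$$

for all $X,Y\in V$. Indeed, each of these flows is a special case of Eq. (12). Conversely, $[A_X,A_Y]$ lies in the Lie algebra generated by the first family, and identity components of $X,Y$ add only Hamiltonian terms.

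The first two families fix $1$ and act linearly on $V$. They belong to the group of linear symmetries of $\Omega-1$, which is compact because $\Omega$ is compact with nonempty interior. Hence they preserve an inner product, for which $f$ is totally antisymmetric. In the noncyclic case we use this inner product, with $1\perp V$. In the cyclic case we keep the one from Sec. II.

For $\rho=1+r$, total antisymmetry of $f$ gives

$$
\langle a,D_{X,Y}\rho\rangle=-\langle A_aX,A_rX\rangle-\langle A_aY,A_rY\rangle+\langle A_aY,X\circ\rho\rangle-\langle A_aX,Y\circ\rho\rangle .\tag{B2}
$$

The range of every $A_X$ is orthogonal to $Z$. The $Z$-component of $r$, written $z$ in this appendix, is therefore conserved.

### 2. The commutator: proof of Theorem 2(i)

Let $G_j$ be the connected subgroup of $SO(V_j)$ generated by the $e^{A_X}$, and let $G=\prod_jG_j$. We use the following result [10].

> *Skew-torsion holonomy theorem.* Let a connected Lie subgroup of $SO(n)$, different from $SO(n)$, act irreducibly on $\mathbb R^n$. Suppose its Lie algebra contains all contractions $A_X$ of a nonzero three-form. Then $A_XY$ is the bracket of a compact simple Lie algebra.

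It remains to treat a block with $G_j=SO(V_j)$. Averaging interior points of $\Omega$ over $G$ shows that $1+z$ is interior for all $z$ in some nonempty open subset of $Z$. Fix such a $z$.

The slice of $\Omega$ with central component $z$ is invariant. Its projection onto $V_j$ is a ball, of radius $R_z>0$. Averaging over the other $G_i$ shows that the slice contains $\rho=1+z+r$ for every $r\in V_j$ with $|r|=R_z$.

Apply Eq. (B2) with $a=r$ and both signs of $Y$. For $X,Y\in V_j$ this gives

$$
\big|\langle A_rY,X\circ\rho\rangle-\langle A_rX,Y\circ\rho\rangle\big|\le|A_rX|^2+|A_rY|^2 .
$$

The same inequality holds for $-r$, so the triangle inequality lets us replace $\rho$ by $1+z$. After rescaling $r$ to unit length, the right side acquires the factor $R_z$.

The expression inside the modulus is now affine in $z$, and $0$ is a finite affine combination of the allowed values of $z$. Hence there is a finite $R$ such that

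$$
2|\langle A_rX,Y\rangle|\le R\big(|A_rX|^2+|A_rY|^2\big)\qquad(|r|=1).\tag{B3}
$$

Choose $X,Y$ orthonormal in a rotation plane of $A_r$. Equation (B3) shows that every nonzero singular value of $A_r$ is at least $1/R$. By continuity, the rank of $A_r$ is constant on the unit sphere. By Lemma 4 in Appendix C, the block is $\mathfrak{su}(2)$ or exceptional. ∎

### 3. The symmetric product

From now on the algebra is cyclic. Suppose it is stable, and write the invariant inner product of Appendix B 1 as $\langle\cdot,\mathsf B\,\cdot\rangle$.

Each $A_X$ is antisymmetric for both inner products, so it commutes with $\mathsf B$. The operator $A_XM_X$ is antisymmetric for the invariant one. For all $W\in V$ we therefore have

$$
\langle W,\mathsf BA_XM_XX\rangle=-\langle A_XM_XW,\mathsf BX\rangle=\langle M_XW,\mathsf BA_XX\rangle=0 .
$$

Thus $X\times(X\circ X)=0$. The derivative of $d(X,X,X)$ along $A_YX$ equals $3\langle Y,X\times(X\circ X)\rangle$, so this condition is equivalent to $G$-invariance of $d$.

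Now assume only that $d$ is $G$-invariant. The group $G_j$ acts trivially on $V_j^\perp$ and irreducibly, without fixed vectors, on $V_j$. Components of $d$ with exactly one argument in $V_j$ therefore vanish. Those with exactly two have the form $d(X,Y,U)=\zeta_j(U)\langle X,Y\rangle$, where the linear functional $\zeta_j$ depends only on the $Z$-component of $U$. Consequently

$$
(X\circ\rho)_j=w_jX_j+(X_j\circ r_j)_j+\zeta_j(X)\,r_j,\qquad w_j=1+\zeta_j(z).\tag{B4}
$$

The last term adds only a Hamiltonian to Eq. (14). When $w_j\neq0$, the vector $r_j/w_j$ thus obeys a master equation of the block alone, and every such equation occurs.

It follows that $\mathcal A$ is stable if and only if each block is. Given $\Omega$, take a slice through an interior point with $w_j\ne0$, project it onto $V_j$ and divide by $w_j$. Conversely, given invariant sets $\Omega_j$ for the blocks, use

$$
\Omega=\Big\{1+z+\sum_jw_j(z)\,\hat r_j:\ |z|\le\delta,\ 1+\hat r_j\in\Omega_j\Big\}.
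$$

For $\delta$ small enough that all $w_j>0$, this set is compact, convex and invariant, with nonempty interior.

### 4. The blocks: proof of Theorem 2(ii)

Take $V$ to be a single block. Suppose it splits orthogonally into a subspace annihilated by $A_a$ and a set of planes, all invariant under $A_r$ and under $X\mapsto X\circ\rho$ modulo $1$. Suppose that on each plane $A_a=\alpha_aI$, $A_r=\alpha_rI$ and $X\circ\rho=\mu X$, where $I$ is a quarter turn. Each plane then contributes

$$
-\alpha_a\big[\alpha_r(|X|^2+|Y|^2)+2\mu\langle IX,Y\rangle\big]
$$

to Eq. (B2). The sum is nonpositive for all $X,Y$ exactly when

$$
\operatorname{sgn}(\alpha_a)\,\alpha_r\ge|\mu|\quad\text{on every plane with }\alpha_a\neq0 .\tag{B5}
$$

*Necessity.* An exceptional block has $G=SO(V)$ by the holonomy theorem, so its invariant cubic $d$ vanishes.

A compact simple Lie algebra has no nonzero invariant cubic unless it is $\mathfrak{su}(N)$ with $N\ge3$. In that case the cubic is a multiple of $\operatorname{Tr}X^3$. This follows from Chevalley's restriction theorem and the degrees of the Weyl-group invariants [17].

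A block with $d\ne0$ is therefore given by Eq. (6). The maps $X\mapsto-X$ and $X\mapsto X^T$ allow us to take $p,q>0$.

Choose a diagonal $a$ with distinct entries, and let $1+r$ maximize $\langle a,\cdot\rangle$ on $\Omega$. Unitary invariance of $\Omega$ gives $[a,r]=0$, so $r$ is diagonal. Put $u_i=1+pr_i$. The plane of $(i,j)$ matrix entries has $\alpha_r=q(u_i-u_j)/2p$ and $\mu=(u_i+u_j)/2$. Equation (B5) requires

$$
q\,|u_i-u_j|\ge p\,|u_i+u_j|\qquad(i\ne j).
$$

If $p>q$, each pair $u_i,u_j$ must either vanish together or have strictly opposite signs. For $N\ge3$ this forces all $u_i=0$, contradicting $\sum_iu_i=N$. Hence $p\le q$.

*Sufficiency for (a).* Let $A^0,M^0$ refer to the matrix product. For traceless $X,Y$,

$$
A_X=qA^0_X,\qquad A_YM_X(1+r)=qA_Y^0M_X^0(1+pr).
$$

In the equation for $1+pr$, the terms of Eq. (14) of type $AA$ thus acquire a factor $q^2$, and those of type $AM$ a factor $pq$. The substitution $(Y,\varepsilon)\to(-Y,-\varepsilon)$, which is $(S,K)\to(S^\dagger,K^*)$, preserves the first type and reverses the second. The bath term is therefore

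$$
\tfrac12q(q+p)\,\mathcal K^0[S,K]+\tfrac12q(q-p)\,\mathcal K^0[S^\dagger,K^*].
$$

This proves Eq. (15). For $0<p\le q$, the set $\Omega=\{1+r:1+pr\ge0\}$ is invariant.

*Sufficiency for (b).* Since $d=0$, we have $A_XM_X=0$ and $\mu=1$. Choose a regular $r_0$ so large that all nonzero singular values of $A_{r_0}$ are at least $1$. Let $\Omega-1$ be the convex hull of its $G$-orbit, which has nonempty interior by irreducibility.

By linearity, it suffices to test maximizers $r$ lying on the orbit. The first variation gives $a\times r=0$, so $a$ and $r$ lie in a common Cartan subalgebra. On its root planes, the second variation gives $\alpha_a\alpha_r\ge0$. Since $|\alpha_r|\ge1$, Eq. (B5) holds.

*Sufficiency for (c).* Again $A_XM_X=0$ and $\mu=1$. The rank of $A_r$ is constant for $r\ne0$, so its nonzero singular values have a positive lower bound on the unit sphere. On a large enough sphere they are all at least $1$. Equation (B5), with $a=r$, shows that the corresponding ball is invariant. For the octonions they equal $|r|$, so the unit ball suffices. ∎

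### 5. Weak deformations: proof of Corollary 3

For the matrix product, the $A_X$ act irreducibly on $V$. This persists nearby, because invariant subspaces of a convergent sequence of products would accumulate at an invariant subspace of the limit.

A stable weak deformation therefore has a single block. Since $N^2-1\notin\{6,7\}$, the block is a Lie algebra. Semisimple Lie brackets are rigid under small deformations [18], so it is $\mathfrak{su}(N)$. In the cyclic case with $N\ge3$, we have $d\neq0$ near the matrix product, and Theorem 2(ii) gives type (a).

Equation (15) shows that matrix positivity is preserved when $p=1$. Conversely, take $\rho=N|1\rangle\langle1|$ and let $a$ be the traceless part of $-|3\rangle\langle3|$. The $(2,3)$ plane has $\alpha_a\ne0$, $\alpha_r=0$ and $\mu=1-p$. Equation (B5) forces $p=1$.

Finally, let $p=1$ and let the bath be bosonic. Every contraction in Eq. (A1), crossing or not, has the two vertices shown in Eq. (A2). The later one is $2iqA^0$ and the earlier one is $2i(\operatorname{Im}C\,M^0+q\operatorname{Re}C\,A^0)$. The whole series is therefore that of an associative system with Hamiltonian $qH$ and correlator

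$$
q^2\operatorname{Re}C+iq\operatorname{Im}C=qC+q(q-1)\operatorname{Re}C .
$$

For $q\ge1$ this describes the original bath, rescaled, together with independent classical Gaussian noise. The resulting evolution is completely positive. ∎

## Appendix C: Three-forms of constant rank

**Lemma 4.** *Let $f\ne0$ be a three-form on $\mathbb R^n$ whose contractions $A_r$ have the same rank for all $r\neq0$. Then, in some basis, $f$ is the volume form on $\mathbb R^3$, $\varphi_6$ on $\mathbb R^6$, or $\varphi_7$ on $\mathbb R^7$.*

Barberis, Moroianu and Semmelmann obtained this list under the stronger assumption that all singular values are constant on the unit sphere [11]. The first step below is their argument, which needs only the rank. The second replaces their use of the singular values.

*Step 1: the kernel has dimension $k\le2$.* Fix $r\ne0$, and set $K_r=\ker A_r$ and $E_r=K_r^\perp$. Relative to $E_r\oplus K_r$, write

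$$
A_r=\begin{pmatrix}a_r&0\\0&0\end{pmatrix},\qquad A_w=\begin{pmatrix}\alpha&\beta\\-\beta^T&\delta\end{pmatrix}.
$$

Constant rank of $A_{r+tw}$ makes the Schur complement $t\delta+t^2\beta^T(a_r+t\alpha)^{-1}\beta$ vanish for small $t$. Hence $\delta=0$ and $\beta^Ta_r^{-1}\beta=0$ for all $w$.

The first identity says that $u\times v=0$ for $u,v\in K_r$. Thus $K_u=K_r$ for every nonzero $u\in K_r$, and $a_u=A_u|_{E_r}$ is invertible.

The second says that $\langle a_uw,a_r^{-1}a_vw\rangle=0$ for all $w\in E_r$. So $a_ua_r^{-1}a_v$ is antisymmetric, which means $a_ua_r^{-1}a_v=a_va_r^{-1}a_u$.

The operators $a_r^{-1}a_u$ therefore commute and share a complex eigenvector. Its eigenvalue is a real-linear function of $u\in K_r$, nonzero for $u\neq0$. This embeds $K_r$ in $\mathbb C$. Since $r\in K_r$, we get $k\in\{1,2\}$.

*Step 2: the dimension.* The spaces $K_r$ and $E_r$ form vector bundles $K$ and $E$ over $\mathbb{RP}^{n-1}$. The tautological line bundle $\xi$ is a subbundle of $K$, so $K=\xi$ when $k=1$.

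When $k=2$, we have $K=\xi\oplus\eta$, where the line bundle $\eta$ is trivial or isomorphic to $\xi$. On the projective line $\mathbb P(K_r)$, the bundle $K$ is trivial by Step 1, whereas $\xi$ is nonorientable. Hence $\eta\cong\xi$. In both cases $K\cong\xi^{\oplus k}$.

The map $r\otimes w\mapsto r\times w$ is an isomorphism $\xi\otimes E\cong E$. In real K-theory put $x=[\xi]-1$, so that $x^2=-2x$ and $[E]=n-k-kx$. Then

$$
0=x\,[E]=(n+k)\,x .
$$

Adams proved that $x$ has order $2^\phi$, where $\phi$ counts the integers $1\le s\le n-1$ congruent to $0,1,2$ or $4$ modulo $8$ [19]. This order is $4$ for $n=3,4$ and $8$ for $5\le n\le8$. For $n\ge9$ it is at least $2^{(n-2)/2}>n+2$. Since $n\ge3$, it divides $n+k$ only for

$$
(n,k)=(3,1),\ (6,2),\ (7,1).
$$

*Step 3: normal forms.* The case $n=3$ is immediate. The three-forms on $\mathbb R^6$ whose nonzero contractions all have rank four are exactly the $GL(6,\mathbb R)$-orbit of $\varphi_6$. Those on $\mathbb R^7$ whose nonzero contractions all have rank six are exactly the $GL(7,\mathbb R)$-orbit of $\varphi_7$ [20]. ∎
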